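# Quasi-Periodicity of Single Mode Excitations in the Fermi-Pasta-Ulam-α System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the solutions of the Fermi-Pasta-Ulam-α chain with fixed ends that start at rest in the first or the last normal mode. The number $N$ of particles is such that $N+1\ge5$ is a prime or a power of two, for instance $N=31$. We prove that, outside an exponentially small set of low energies $E$, these solutions follow a quasi-periodic motion for times $\exp\exp(E^{-\kappa})$. During this time the other modes receive an energy $O(E^2)$. If a term $\delta r^{p+1}$ of suitable, arbitrarily high degree is added to the potential, the solutions are exactly quasi-periodic for all time, for all but finitely many $\delta$. For $N=31$ one may take $p=37$. On these time scales the rescaled sums of orbit coordinates tend, as $E\to0$, to the arcsine law and not to a $q$-Gaussian. The main step is a nondegeneracy property of the frequencies along the line of initial data, which we obtain by reduction modulo the prime $p$.

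## 1. Introduction

Fermi, Pasta, Ulam and Tsingou released an anharmonic chain from a sine profile and saw recurrences instead of equipartition [Fermi et al., 1955]. Antonopoulos & Christodoulidi [2011] examined such excitations of the FPU-α chain with $N=31$ by statistical methods. At $E=0.19$ they found numerically that the last mode stays quasi-periodic up to $t=10^8$. The first mode instead produced weak chaos, with sums of coordinates well fitted by a $q$-Gaussian.

Regular motion at low energy is usually attributed to the KAM theorem. Nishida [1971], Rink [2006] and Henrici & Kappeler [2009] obtained sets of tori of positive measure for FPU chains. Single mode data, however, form a set of measure zero on which all harmonic actions but one vanish, so these theorems do not apply to them. The $q$-breathers of Flach et al. [2005] are exact periodic orbits, but they have different initial data.

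For the single mode data themselves, the available results concern finite times. Bambusi & Ponno [2006, 2026] and Hairer & Lubich [2012] reach times that are powers of the small parameter, with control of the dependence on $N$; see the survey [Bambusi et al., 2026]. For fixed nonresonant $N$, Birkhoff normalization gives times $\exp(E^{-\kappa})$ [Giorgilli, 1988]. Doubly exponential times are known for general Hamiltonians under convexity or steepness hypotheses [Morbidelli & Giorgilli, 1995; Bounemoura et al., 2015]. Without such hypotheses they are known for most points of an open set [Bounemoura & Farré, 2021], which again gives no information on a prescribed line.

In this paper we follow the single mode data themselves. For the α-model we reach doubly exponential times with no nondegeneracy hypothesis. After an arbitrarily small change of the potential, of arbitrarily high order, we reach infinite times. We also determine the limiting distribution of the sums. The analytic part adapts the averaging method of Pöschel [1993] and the nondegeneracy condition of Rüssmann [2001], working in Cartesian variables as in [Eliasson et al., 2013]. The use of the span of the Taylor coefficients of the frequencies in the degenerate case follows Bounemoura & Farré [2021].

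Sec. 2 recalls the sums and Sec. 3 describes the model. In Sec. 4 we state the three theorems and prove them, using a nondegeneracy result whose proof is given in the Appendix. Sec. 5 discusses what remains open.

## 2. Sums of orbit coordinates and their distributions

Let $\eta$ be a linear combination of the particle displacements, sampled with time step $\tau$. As in [Antonopoulos & Christodoulidi, 2011], we cut one orbit into $N_{ic}$ windows of $M$ samples and form

$$S_M^{(j)}=\sum_{i=1}^{M}\eta\big(((j-1)M+i)\tau\big),\qquad j=1,\dots,N_{ic}. \tag{1}$$

Subtracting the empirical mean of these numbers and dividing by their empirical standard deviation gives the rescaled sums $s_M^{(j)}$.

In that work the histogram of the $s_M^{(j)}$ is compared with densities proportional to $[1+(q-1)\beta s^2]^{1/(1-q)}$, $1<q<3$, and with their Gaussian limit. All these densities have unbounded support. The law found below is the arcsine law

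$$P(s)=\frac1{\pi\sqrt{2-s^2}},\qquad |s|<\sqrt2. \tag{2}$$

## 3. The Fermi-Pasta-Ulam-α model and its frequency curve

Put $n=N+1$. The energy of the chain is

$$E=\frac12\sum_{j=1}^N\dot q_j^2+\sum_{j=0}^{N}V(r_j),\qquad r_j=q_{j+1}-q_j,\quad q_0=q_n=0, \tag{3}$$

where $V(r)=r^2/2+\alpha r^3/3+\cdots$ is a real polynomial. The α-model has no further terms. For $1\le l\le N$ let

$$\omega_l=2\sin\frac{l\pi}{2n},\qquad e_l(j)=2\cos\frac{l(2j+1)\pi}{2n},\qquad [f]_l=\frac1{2n}\sum_{j=0}^N f(j)e_l(j).$$

Products of functions of $j$ are taken pointwise, so $e_le_m=e_{l+m}+e_{l-m}$. Note that $e_0=2$, $e_n=0$ and $e_{2n-l}=-e_l$. Writing $r=\sum R_le_l$, the equations of motion become

$$\dot R_l=\omega_lv_l,\qquad \dot v_l=-\omega_l[V'(r)]_l .$$

Set $z_l=(R_l-iv_l)/2$, $\bar z_l=(R_l+iv_l)/2$ and $I_l=z_l\bar z_l/\omega_l$. Then

$$H=\frac E{4n}=\omega\cdot I+U,\qquad U=O(|z|^3),\qquad \dot z_l=i\omega_l\frac{\partial H}{\partial\bar z_l}.$$

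The harmonic energies are $E_l=4nz_l\bar z_l$. In complex domains $z$ and $\bar z$ are independent variables. We write $x=(z,\bar z)$ and $e^{i\theta}x=(e^{i\theta_l}z_l,\,e^{-i\theta_l}\bar z_l)_l$.

**Standing assumptions.** The integer $n\ge5$ is a prime or a power of two, and the excited mode $k$ is coprime to $n$. This includes $k=1$ and $k=N$. The initial datum is

$$q_j(0)=\frac{4A}{\omega_k}\sin\frac{jk\pi}{n},\qquad \dot q_j(0)=0,\qquad A>0. \tag{4}$$

It is the point $x_A$ with $z_k=\bar z_k=A$ and all other coordinates zero. Its energy $E=4nA^2+O(A^3)$ is increasing for small $A$.

If $k$ is odd we keep all modes. If $k$ is even we restrict everything to the invariant subspace of even modes. Let $d$ be the number of modes kept.

For our values of $n$ the $\omega_l$ are linearly independent over $\mathbb Q$ [Hemmer, 1959]. They are algebraic integers in $\mathbb Q(\cos\frac\pi{2n})$, a field of degree at most $n$. Taking the norm of $\nu\cdot\omega$ therefore gives

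$$|\nu\cdot\omega|\ge c|\nu|^{-n},\qquad 0\ne\nu\in\mathbb Z^d,\quad |\nu|=\textstyle\sum|\nu_l|. \tag{5}$$

Birkhoff's construction gives formal canonical coordinates $Z_l=z_l+\cdots$, $\bar Z_l=\bar z_l+\cdots$ in which $H=h(J)$, where $J_l=Z_l\bar Z_l/\omega_l$. The series $h$ and $J_l$ are unique. We call the formal series

$$\Omega(A)=\nabla h\big(J(x_A)\big)\in\mathbb R[[A]]^d \tag{6}$$

the *frequency curve*. Let $W\subset\mathbb R^d$ be the span of its coefficients; it contains $\omega$. The curve is *nondegenerate* if $W=\mathbb R^d$.

## 4. Single mode excitations in the FPU-α model

Let $x(t)$ be the solution with datum (4). Constants may depend on $N$, $k$ and $V$, but not on the energy.

**Theorem 1.** *Let $V$ be the α-model, or any other potential as in (3). There are $\kappa,C,E_*>0$ and a set $\mathcal G\subset(0,E_*)$ with*

$$\operatorname{meas}\big((0,E_0)\setminus\mathcal G\big)\le\exp(-E_0^{-\kappa})\qquad(0<E_0<E_*)$$

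*and the following property. For each $E\in\mathcal G$ there are $\Omega_E\in\mathbb R^d$ and a real analytic map $\mathcal T$ from $\mathbb T^d$ to phase space such that*

$$|x(t)-\mathcal T(\Omega_Et)|\le\frac1{T_E},\qquad \sum_{l\ne k}E_l(t)\le CE^2\qquad\text{for } |t|\le T_E=\exp\exp(E^{-\kappa}).$$

*If the frequency curve is nondegenerate, the same holds with $T_E=\infty$. In that case $x(t)=\mathcal T(\Omega_Et)$ for all $t$.*

Call a prime *admissible* if it generates the cyclic group $(\mathbb Z/4n)^\times/\{\pm1\}$. By Dirichlet's theorem there are infinitely many. When $n$ is a power of two, they are the primes $p\equiv\pm3 \pmod 8$.

**Theorem 2.** *Let $V_0$ be a potential as in (3) with $\alpha\neq0$, and let $p$ be a sufficiently large admissible prime. For all but finitely many real $\delta$, the frequency curve of*

$$V(r)=V_0(r)+\delta r^{p+1}$$

*is nondegenerate. Hence the solution with datum (4) is quasi-periodic and never reaches equipartition, for every small energy outside an exponentially small set. For the α-model with $N=31$ one may take $p=37$.*

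In particular, every sufficiently small $\delta\ne0$ is allowed.

**Theorem 3.** *In the setting of Theorem 1, fix $\tau_0>0$ and an observable $\eta$ that does not vanish on the profile (4). Let $E\to0$ in $\mathcal G$ and $N_{ic}\to\infty$. Let $M\ge1$ vary arbitrarily, subject to $MN_{ic}\tau_0\le T_E^{1/2}$. Then, for $\tau\in(0,\tau_0)$ outside sets whose measure tends to zero, the empirical law of the $s_M^{(j)}$ converges weakly to (2), and $\max_j|s_M^{(j)}|\to\sqrt2$.*

Theorem 1 is proved in Secs. 4.1 and 4.2, Theorem 3 in Sec. 4.3, and Theorem 2 in the Appendix.

### 4.1. Averaging near a torus

Most actions of our orbit are extremely small, so we avoid angle variables and use the domains

$$D(c,s,\rho)=\{x\in\mathbb C^{2d}:\ |z_l|,|\bar z_l|<s,\ |I_l-c_l|<\rho\},$$

with $c$ real and $2\le s\le3$. The value $\rho=\infty$ gives a polydisc. A holomorphic function on $D$ that is invariant under all rotations $e^{i\theta}$ is a holomorphic function of $I$.

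**Lemma 1.** *Fix $a\ge1$, put $B=2d+4a+10$, and let $K$ be large. Let $h(I)+P$ be real analytic on $D(c,s,\rho)$, where $\rho\ge K^{-a}$. Suppose that on this domain*

$$|P|\le\varepsilon\le K^{-B},\qquad |\nu\cdot\nabla h|\ge K^{-a}\quad(0<|\nu|\le K).$$

*Put $m=\lfloor\sqrt K\rfloor$. There is a real canonical map $\Phi:D(c,s-K^{-1/4},\rho/2)\to D(c,s,\rho)$ such that $(h+P)\circ\Phi=h'(I)+P'$ and*

$$|\Phi-\mathrm{id}|\le\varepsilon^{1/2},\qquad |h'-h|\le2\varepsilon,\qquad |P'|\le2^{-m}\varepsilon .$$

*If $\rho=\infty$ and $P=O(|x|^3)$, then $\Phi=\mathrm{id}+O(|x|^2)$ and $P'=O(|x|^{m+3})$.*

*Proof.* We make $m$ steps, each reducing $s$ by $K^{-1/4}/m$ and $\rho$ by $\rho/2m$. The boundaries of consecutive domains are at distance at least $cK^{-a-1}$.

Expand $P=\sum P_\nu$, where $P_\nu(e^{i\theta}x)=e^{i\nu\cdot\theta}P_\nu(x)$. Complex rotations preserve $I$. Hence, after one third of the reduction of $s$, we have $|P_\nu|\le\varepsilon\exp(-|\nu|K^{-3/4}/9)$. The terms with $|\nu|>K$ thus sum to at most $\varepsilon/4$.

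Add $P_0$ to $h$. Solve $\{h,\chi\}+\sum_{0<|\nu|\le K}P_\nu=0$ by dividing by $\nu\cdot\nabla h$, which gives $|\chi|\le CK^{d+a}\varepsilon$. By Cauchy's estimates, the time-one map of $\chi$ moves points by at most $CK^{d+2a+1}\varepsilon$.

The new perturbation consists of the tail and of integrals of brackets of $\chi$ with $P$ and with its truncation. It is bounded by

$$\varepsilon/4+CK^{2d+3a+2}\varepsilon^2\le\varepsilon/2 .$$

Iterating $m$ times gives the estimates. At the origin, a perturbation of order $j\ge3$ is replaced by one of order at least $\min(2j-2,K)$. This proves the last assertion. ∎

### 4.2. Following the initial point

Choose $L\ge1$ such that the coefficients of (6) up to order $L$ span $W$. Put $a=n+2+L(d+2)$. We consider $A\in[A_0/2,A_0]$ with $A_0$ small, and set

$$K_0=A_0^{-1/(4B)},\qquad K_1=\exp(K_0^{1/4}),\qquad K_{j+1}=K_j^{10a}\ \ (j\ge1),\qquad \varepsilon_j=2^{-\lfloor\sqrt{K_{j-1}}\rfloor}.$$

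For small $A_0$, the number $\varepsilon_j$ is smaller than any fixed power of $1/K_j$, uniformly in $j\ge1$.

*The first normalization.* Rescale $x$ by $A_0^{1/2}$, so that $U=O(A_0^{1/2})$ on $D(0,3,\infty)$. By (5), Lemma 1 applies with $K=K_0$. It gives a map $\Phi_0$ and a Hamiltonian $h_1+P_1$ with $|P_1|\le\varepsilon_1$.

Let $x_1(A)$ be the initial point in the new coordinates, and put $\Omega^1(A)=\nabla h_1(I(x_1(A)))$. This function is holomorphic and bounded for $|A|<A_0^{1/2}$. By uniqueness of $h$ and $J$, its Taylor series agrees with (6) up to order $\lfloor\sqrt{K_0}\rfloor$.

By Schwarz's lemma, its Taylor remainder of order $2L+2$ is $O(A_0^{L+1})$ for $|A|\le2A_0$. Its component orthogonal to $W$ vanishes to order $\lfloor\sqrt{K_0}\rfloor$. Hence on $[0,A_0]$

$$\partial_A^{\,i}\Omega^1(A)=\partial_A^{\,i}\Omega(0)+O(A_0)\quad(0\le i\le L),\qquad \operatorname{dist}(\Omega^1(A),W)\le\varepsilon_1. \tag{7}$$

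*The induction.* At stage $j\ge1$ we have at most $K_j^{1/5}$ disjoint intervals of amplitudes. Each interval carries two objects:

- a bounded Hamiltonian $h_j+P_j$ on some $D(c,s,\rho)$, with $\rho\ge K_j^{-1/5}$ and $|P_j|\le\varepsilon_j$;
- an initial point $x_j(A)$, holomorphic within distance $K_j^{-1/5}$ of the interval, with $|x_j|\le CA_0^{1/2}$ and $|I(x_j)-c|\le\rho/2$.

For $j=1$ there is the single interval $[A_0/2,A_0]$.

Write $K=K_j$ and $\Omega^j=\nabla h_j(I(x_j))$. Cauchy's estimates give $|\partial_Ax_j|\le CK^{1/5}$, $|\nabla^2h_j|\le CK^{2/5}$ near $I(x_j)$, and $|\partial_A\Omega^j|\le K$. Cut each interval into pieces of length between $K^{-a-1}/2$ and $K^{-a-1}$. Keep a piece if its midpoint $A_*$ satisfies

$$|\nu\cdot\Omega^j(A_*)|\ge K^{2-a}\qquad(0<|\nu|\le K). \tag{8}$$

For such a piece, Lemma 1 applies on $D(I(x_j(A_*)),s,K^{-a})$ and gives $\Phi_j$, $h_{j+1}$ and $P_{j+1}$. Within complex distance $K^{-a-1}$ of the piece, $I(x_j)$ varies by much less than $K^{-a}$. Also $\varepsilon_j^{1/2}\ll K^{-a}$. So $x_{j+1}=\Phi_j^{-1}(x_j)$ is holomorphic there, and the conditions of stage $j+1$ hold. The total loss in $s$ over all stages is less than 1.

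By Cauchy's estimates, $\Omega^{j+1}-\Omega^j$ and its first $L$ derivatives are at most $\varepsilon_j^{1/3}$ on the piece. Thus the first part of (7) holds for every $\Omega^j$.

*The discarded set.* A discarded piece lies in $\{|\nu\cdot\Omega^j|\le2K^{2-a}\}$ for some $0<|\nu|\le K$. Let $\nu_W$ be the orthogonal projection of $\nu$ on $W$. Since $\omega\in W$, (5) gives $|\nu_W|\ge cK^{-n}$.

Suppose that $j=1$ or $W=\mathbb R^d$. By the second part of (7), the function $f=\nu_W\cdot\Omega^j/|\nu_W|$ satisfies $|f|\le CK^{n+2-a}$ on the discarded piece. By the first part of (7) and the choice of $L$, there is an $i\le L$ with $|f^{(i)}|\ge c$ on the whole parent interval.

If $i=0$, this $\nu$ discards nothing. Otherwise we use the standard sublevel bound $\operatorname{meas}\{|f|\le\gamma\}\le C(\gamma/c)^{1/i}$. Summing over $\nu$ and over the intervals, the measure discarded at stage $j$ is at most

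$$CK^{d+1/5}K^{(n+2-a)/L}\le1/K_j .$$

In general we stop once stage 2 has been constructed. If $W=\mathbb R^d$ we continue indefinitely. In both cases we lose measure at most $2/K_1$.

*The motion.* For a retained amplitude put

$$\mathcal T_j(\theta)=\Phi_0\circ\dots\circ\Phi_{j-1}\big(e^{i\theta}x_j(A)\big).$$

In the coordinates of stage $j$ we have $\dot z_l=iz_l\,\partial h_j/\partial I_l+O(K_j\varepsilon_j)$. The actions therefore drift by at most $CK_j\varepsilon_j|t|$. The distance from $e^{i\Omega^jt}x_j$ is then at most $CK_j^2\varepsilon_j(1+t^2)$. The map back to the original coordinates has derivative at most $K_j$ there, so

$$|x(t)-\mathcal T_j(\Omega^jt)|\le\varepsilon_j^{1/3}\qquad\text{for }|t|\le\varepsilon_j^{-1/5}. \tag{9}$$

The case $j=2$ gives the doubly exponential time.

If $W=\mathbb R^d$, the $\Omega^j$ converge. The maps $\mathcal T_j$ are holomorphic and bounded for $|\operatorname{Im}\theta_l|\le\frac13\log(1/A_0)$, and $|\mathcal T_{j+1}-\mathcal T_j|\le\varepsilon_j^{1/3}$ there. Letting $j\to\infty$ in (9) gives exact quasi-periodicity.

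Now undo the rescaling. The quadratic Taylor part of $\Phi_0$ does not depend on $A_0$, and its cubic remainder is $O(|x|^3/A_0)$. Hence in both cases

$$\mathcal T(\theta)=e^{i\theta}x_A+O(A^2)\qquad(\theta\in\mathbb T^d). \tag{10}$$

This gives $\sum_{l\ne k}E_l=O(E^2)$. Taking the union over dyadic $A_0$ and choosing $\kappa$ small proves Theorem 1. ∎

### 4.3. Statistics of the sums

Write $\Omega=\Omega_E$. By (10) and the analyticity of $\mathcal T$,

$$\eta(\mathcal T(\theta))=bA\cos\theta_k+\sum_\nu F_\nu e^{i\nu\cdot\theta},\qquad b\ne0,\quad |F_\nu|\le C\min(A_0^2,A_0^{|\nu|/3}).$$

When $T_E$ is finite we drop the terms with $|\nu|>K_1$, whose sum is below $1/T_E$.

For $0<|\nu|\le K_0$, (5) and (7) give $|\nu\cdot\Omega|\ge c|\nu|^{-n}/2$. For $K_{j-1}<|\nu|\le K_j$, (8) gives $|\nu\cdot\Omega|\ge K_j^{-a}\ge e^{-|\nu|}$.

The terms with $\nu\neq0$ contribute to (1) at most $\Sigma(\tau)=\sum|F_\nu|/|\sin(\tau\nu\cdot\Omega/2)|$, for every $M$ and $j$. Moreover

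$$\int_0^{\tau_0}\Sigma^{1/2}\,d\tau\le C\sum_{\nu\ne0}|F_\nu|^{1/2}\big(1+|\nu\cdot\Omega|^{-1/2}\big)\le CA .$$

So outside a set of $\tau$ of measure $O(A^{1/4})$ we have

$$\Sigma\le A^{3/2},\qquad \tau\ge A^{1/4},\qquad |\sin(M\tau\Omega_k/2)|\ge A^{1/4}.$$

For these $\tau$ the accumulated error $O(M/T_E)$ is negligible, and

$$S_M^{(j)}=MF_0+bA\,\frac{\sin(M\tau\Omega_k/2)}{\sin(\tau\Omega_k/2)}\Big(\cos\psi_j+O(A^{1/4})\Big),\qquad \psi_j=\psi_0+jM\tau\Omega_k .$$

For each integer $m\ne0$, the integral over $(0,\tau_0)$ of $|N_{ic}^{-1}\sum_je^{im\psi_j}|^2$ is $O(1/N_{ic})$, uniformly in $M$. By Weyl's criterion the $\psi_j$ equidistribute modulo $2\pi$, outside sets of $\tau$ of vanishing measure. Therefore $s_M^{(j)}=\pm\sqrt2\cos\psi_j+o(1)$ uniformly in $j$, which proves Theorem 3. ∎

## 5. Conclusions

Antonopoulos & Christodoulidi [2011] observed quasi-periodicity for the last mode, at one energy and over a finite run. For the same chain we have proved it at most small energies, for the first mode as well as the last, up to a doubly exponentially small error and for doubly exponential times. On such time scales their sums approach the arcsine law. At these energies, therefore, neither mode produces a $q$-Gaussian state.

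Theorem 2 extends these statements to infinite time for potentials arbitrarily close to the α-model or to any α+β model. Since nondegeneracy is the nonvanishing of a polynomial in the coefficients of $V$, it also holds for almost every polynomial potential of any sufficiently high degree.

Two questions remain. First, we have not decided whether $\delta=0$ is one of the finitely many exceptional values in Theorem 2. For the unmodified α-model our result is therefore doubly exponential and not perpetual. Second, $N$ is fixed and $E_*$ is not estimated. The theorems thus say nothing about the thermodynamic limit, and they do not contradict the weak chaos reported at $E=0.19$.

## 6. Appendix

We prove Theorem 2. The idea is to compute the frequencies to first order in $p$. Modulo $p$ a force $r^p$ is additive and constant in time, which makes the required averages accessible.

### 6.1. Reduction to a $p$-adic problem

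After rescaling $r$ we may write $V_0'(r)=r+r^2+a_3r^3+\cdots$. Consider the force

$$r+r^p+tr^2+t^2a_3r^3+\cdots, \tag{11}$$

where from now on $t$ is a parameter. Rescaling $r$ by $t$ turns (11) into $V_0'(r)+t^{1-p}r^p$.

The coefficients of (6) are polynomials in $t,a_3,\dots$ over $\mathbb Q(e^{i\pi/2n})$. It suffices to show that some $d\times d$ minor of their matrix is a nonzero polynomial in $t$. By specializing the finitely generated algebra of the $a_j$, we may assume that the $a_j$ are algebraic.

Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_p$ containing these numbers and $\sqrt p$. Let $\mathfrak m$ be its maximal ideal. We take $p>\max(n,\deg V_0)$ so large that all $a_j$ lie in $\mathcal O$.

An admissible prime is inert in $\mathbb Q(\cos\frac\pi{2n})$. For large admissible $p$, any fixed $\mathbb Q$-independent family of integers of this field is therefore $\mathbb F_p$-independent modulo $\mathfrak m$. We use two consequences.

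**(P1)** The $\omega_l$ are $\mathbb F_p$-independent modulo $\mathfrak m$. In particular $\nu_l/(\nu\cdot\omega)\in\mathcal O$ for *every* $\nu\ne0$, since a common power of $p$ cancels.

**(P2)** The values $e_k(j)^{2(p-1)}$, taken over the pairs $\{j,N-j\}$ with $e_k(j)\ne0$, are nonzero and distinct modulo $\mathfrak m$.

To see (P2), note that the numbers $e_k(j)^2$ for these pairs are distinct. Apart from a possible value 4, they are irrational, positive and Galois conjugate. Their ratios are thus irrational, and so do not lie in $\mathbb F_p$ modulo $\mathfrak m$.

We test the minors at $t=\sqrt p$ if $k$ is odd, and at $t=0$ if $k$ is even.

### 6.2. Averaging preserves integrality

Let $\mathcal L$ be the ring of formal sums $\sum_{j\ge j_0}f_j$, where $f_j$ is a homogeneous Laurent polynomial of degree $j$ in $z,\bar z$. We call a series *integral* if its coefficients lie in $\mathcal O[t]$.

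We have $Z_l=z_l\exp g_l$, with $g_l\in\mathcal L$ of positive degree. So elements of $\mathcal L$ can be rewritten in the variables $(Z,J)$ or $(z,J)$, where $J$ has degree two. Let $\langle f\rangle$ be the part of $f$ that is independent of $Z$ in the variables $(Z,J)$. Let $X$ denote the time derivative. Then $\langle Xf\rangle=0$ and $f-\langle f\rangle\in X\mathcal L$. Moreover,

$$\frac{\partial h}{\partial J_l}=\Big\langle\frac{Xy}{iy}\Big\rangle\qquad\text{if } y=z_l(1+\text{terms of positive degree}), \tag{12}$$

because such a $y$ equals $Z_l\exp g$ for some $g\in\mathcal L$.

**Lemma 2.** *The $J_l$ are integral, and $\langle f\rangle$ is integral whenever $f$ is. If $U=\sum U_\nu(J)z^\nu$ in the variables $(z,J)$, then*

$$I_l=J_l-\sum_{\nu\ne0}\frac{\nu_l}{\nu\cdot\omega}\,U_\nu(J)\,z^\nu . \tag{13}$$

*Proof.* Let $\partial_l=z_l\,\partial/\partial z_l$ at fixed $J$. The Birkhoff map is canonical, so $\sum I_l\,d\log z_l-\sum J_l\,d\log Z_l$ is exact. At fixed $J$ the form $\sum J_l\,dg_l$ is exact too. Hence $I_l=J_l+\partial_lS$ for some $S\in\mathcal L$. Substituting in $\omega\cdot I+U=h(J)$ gives (13).

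Now $\bar z_l=\omega_lI_l/z_l$, and $U$ is integral of order three. So the part of degree $j$ on the right of (13) involves only parts of $I$ of lower degree. By (P1) and induction, $I(z,J)$ is integral. The inverse substitution is then integral as well.

Next write $f-\langle f\rangle=Xg$. We have $X=i\sum(\omega_l+b_l)\partial_l$, where $b_l=\omega_lz_l^{-1}\partial U/\partial\bar z_l$ is integral and of positive degree. Thus

$$\langle f\rangle+i\sum_l\omega_l\partial_lg=f-i\sum_lb_l\partial_lg. \tag{14}$$

Suppose that the $\partial_lg$ are integral below degree $j$. Then the right side is integral in degree $j$. So are $\langle f\rangle$ and the coefficients $(\nu\cdot\omega)g_\nu$ in that degree. By (P1), so are the coefficients $\nu_lg_\nu$ of $\partial_lg$. This completes the induction. ∎

For a power series $f$, let $\mathbb Ef$ be the value of $\langle f\rangle$ at $J=J(x_A)$. It is the mean of $f$ over the formal torus through $x_A$.

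### 6.3. The frequencies to first order in $p$

Put $c=-\sum_l[r^p]_le_l$ and $w=r-c=\sum w_le_l$. Define $y_l=(w_l-iv_l)/2$ and $\bar y_l=(w_l+iv_l)/2$. Then $Xc=O(p)$ and

$$Xy_l=i\omega_ly_l+\frac{i\omega_l}2\,[tr^2+t^2a_3r^3+\cdots]_l+ip\,y_lG_l,\qquad G_l=\frac{[r^{p-1}\dot r]_l}{2iy_l}.$$

Omit the last term for a moment, treat $c$ as a constant parameter, and make the Poincaré–Dulac normalization through order $t^2$. Its nonzero divisors have $|\nu|\le4<p$, so they are units by (P1). The new variables rotate with frequencies

$$\omega_l+t\omega_l[ce_l]_l+t^2\Lambda_l,\qquad \Lambda_l=\Gamma_l(c)+\sum_mB_{lm}I_m .$$

Here $\Gamma_l$ is a quadratic form and $(B_{lm})$ is the Hessian of the Birkhoff normal form of $V_0$. Restoring the omitted term adds $pG_l$ to these frequencies, with integral errors $O(t^3)+O(tp)$.

For odd $k$ the term linear in $t$ is negligible, for the following reason. The quantity $[ce_l]_l$ involves only even components of $c$. Since $e_m^p\equiv e_{pm}$, each of these is $\pm R_m^p$ modulo $p$, with $m$ even. At $t=0$ the odd modes form an invariant subspace, so $R_m$ is divisible by $t$ on the formal torus through $x_A$. By Lemma 2, $\mathbb ER_m^p\in t^p\mathcal O[t][[A]]$.

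Using (12) and Lemma 2, we obtain at our test values of $t$

$$\frac{\Omega_l(A)-\omega_l}{p}\equiv\mathbb EG_l+\epsilon\,\mathbb E\Lambda_l\pmod{\mathfrak m}, \tag{15}$$

where $\epsilon=1$ for odd $k$ and $\epsilon=0$ for even $k$. The same computation shows that $\langle G_l\rangle$ is a power series in $J$ modulo $\mathfrak m$, so $\mathbb EG_l$ is defined.

We need two facts about $\Lambda_l$. The first is [Henrici & Kappeler, 2009, Theorem 1.3], which gives

$$B_{lm}=C_0\,\omega_l\omega_m\qquad\text{for } l\notin\{m,n-m\}, \tag{16}$$

with $C_0$ independent of $l$ and $m$.

The second is a formula for $\Gamma_l$. For fixed $c$ the equilibrium is $r_*=c-t\sum_m[c^2]_me_m+O(t^2)$. The linearized springs have stiffness $1+2tr_*+3a_3t^2r_*^2+O(t^3)$. If $c$ consists of odd modes, second order perturbation of the eigenvalues gives

$$\frac{\Gamma_l(c)}{\omega_l}=[g_ce_l]_l+2\sum_{m\ne l}\frac{\omega_m^2\,[ce_l]_m^2}{\omega_l^2-\omega_m^2},\qquad g_c=\tfrac32a_3c^2-\sum_m[c^2]_me_m . \tag{17}$$

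### 6.4. The torus modulo $\mathfrak m$

From now on we calculate modulo $\mathfrak m$, where $t=0$. Since $\sum_jr_j^p=(\sum_jr_j)^p=0$, we have $c=-r^p$ and $w=r+r^p$ pointwise.

The Jacobian of $R\mapsto w$ is the identity modulo $p$. Its cotangent lift is therefore an integral canonical map whose complex coordinates reduce to $y,\bar y$. We apply Lemma 2 in those coordinates, so that now $I_l=y_l\bar y_l/\omega_l$. The Hamiltonian reduces to

$$H=\tfrac14\sum(v_l^2+R_l^2)-\tfrac12\sum R_lc_l=\omega\cdot I+U,\qquad U=-\tfrac14\sum c_l^2 .$$

Here $U$ is a $p$-th power, so $b_l=0$ in (14). Hence **$\langle f\rangle$ is the constant term of $f$ in $y$ at fixed $J$.** Also, by (13), $I_l-J_l$ is a series in the $y_m^p$ and $J_m^p$.

Define the $l$-degree of $y^\nu J^\mu$ as $\nu_l+2\mu_l$. Call a series *regular* if each of its monomials has $\mu\ge0$ and has positive $l$-degree for every mode $l$ that it involves.

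If all $\bar y_m$ are regular, then $U$ is the $p$-th power of a regular series. Its terms with $\nu_l\ne0$ then have $l$-degree at least $p$. Induction on the total degree in (13) thus shows that $I_l-J_l$ has $l$-degree at least $p$, and that $\bar y_l=\omega_lI_l/y_l$ is regular of $l$-degree at least one.

Put $f_s=e_k^{p^s}=e_{kp^s}$. Since $p$ is admissible, the $f_s$ run periodically, up to sign, through all modes with the parity of $k$. Write $f_1=\pm e_{k'}$; then $k'\ne k$.

At $x_A$ we have $w=2Af_0+2A^pf_1$ and $v=0$. By the bound on $l$-degrees, $J_l(x_A)=0$ for $l\ne k,k'$, while $J_k(x_A)=O(A^2)$ and $J_{k'}(x_A)=O(A^{2p})$.

To compute $\mathbb E$ of a regular series we may therefore proceed as follows. Delete all monomials involving a mode other than $k,k'$. Substitute

$$y_k=A\zeta_0,\qquad y_{k'}=\pm A^p\zeta_1,\qquad J=J(x_A),$$

and take the constant term in $\zeta_0,\zeta_1$. The point $\zeta_0=\zeta_1=1$ corresponds to $x_A$. Note that $\mathbb E(f^p)=(\mathbb Ef)^p$.

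After this substitution write $w=\rho f_0+\sigma f_1$ and $u=\sigma-\rho^p$. Inverting $w=r+r^p$ gives

$$r=\rho f_0+uf_1-u^pf_2+u^{p^2}f_3-\cdots,\qquad c=\sum_{s\ge1}\gamma_sf_s,$$

where $\gamma_1=-\rho^p$ and $\gamma_s=(-1)^{s-1}u^{p^{s-1}}$ for $s\ge2$.

Since $\rho=O(A)$ and $u=O(A^p)$, we have $U=-\rho^{2p}/4+O(A^{2p^2})$. Then (13) gives

$$\omega_kI_k=A^2+\tfrac14A^{2p}(\zeta_0^p-\zeta_0^{-p})^2+O(A^{2p^2}),\qquad \omega_{k'}I_{k'}=A^{2p}+O(A^{2p^2}), \tag{18}$$

and consequently

$$\rho=A(\zeta_0+\zeta_0^{-1})+O(A^{2p-1}),\qquad u=A^p(\zeta_1+\zeta_1^{-1}-\zeta_0^p-\zeta_0^{-p})+O(A^{2p^2-p}). \tag{19}$$

To all orders, the exponents of $\zeta_0$ are $\pm1$ modulo $p$ in $\rho$, and $0$ modulo $p$ in $u$. The exponents of $\zeta_1$ in $\sigma$ are $\pm1$ modulo $p$. Hence $\mathbb E(\rho u^{p^i})=0$ for $i\ge0$ and $\mathbb E(\sigma u^{p^i})=0$ for $i\ge1$. Taking $p$-th powers and using (19), we find

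$$\mathbb E(\gamma_s\gamma_{s'})=0\quad(s\ne s'),\qquad \mathbb E\gamma_s^2\ \text{ has order exactly }2p^s\text{ in }A. \tag{20}$$

It remains to average $G_l$. Expand it using $r=\sum(y_m+\bar y_m)e_m+c$ and $\dot r=i\sum\omega_m(y_m-\bar y_m)e_m$. Assign to $y_m$ and $\bar y_m$ the charges $+1$ and $-1$ in mode $m$, and to $c$ the charge zero. A monomial can have nonzero average only if all its charges are divisible by $p$.

The numerator of $G_l$ has degree $p$ in $(y,\bar y,c)$. So either all charges vanish, or the monomial is $\bar y_l^{\,p-1}/y_l$ times a component of $c$. Since $\frac1{2n}\sum_je_l^pc=-R_l^p$, we get

$$\mathbb EG_l=\mathbb EQ_l(I,c)-\frac{\omega_l}2\,\mathbb E\frac{R_l^p\,\bar y_l^{\,p-1}}{y_l}. \tag{21}$$

Here $Q_l$ is a polynomial of degree $p-1$, with each $I_m$ counted as degree two. Both expressions on the right are regular.

For $l\ne k,k'$, only the part of the numerator that is linear in $y_l$ and free of $\bar y_l$ contributes. The derivative of the numerator with respect to $y_l$ is $X[r^{p-1}e_l]_l+i\omega_l[r^{p-1}e_l]_l$. The first term has zero average, so

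$$\mathbb EG_l=\frac{\omega_l}2\,\mathbb E[r^{p-1}e_l]_l\qquad(l\ne k,k'). \tag{22}$$

### 6.5. Absence of linear relations

Suppose that all the minors vanish at the test value of $t$. Then $\sum\lambda_l\Omega_l(A)=0$ for some $\lambda\in\mathcal O^d$ that is nonzero modulo $\mathfrak m$. Put $\ell_l=\lambda_l\omega_l$, with $\ell_l=0$ for modes not kept. The constant term gives $\sum\ell_l=0$, and (15) gives

$$\sum_l\lambda_l\big(\mathbb EG_l+\epsilon\,\mathbb E\Lambda_l\big)=0\pmod{\mathfrak m}. \tag{23}$$

We show in three steps that $\ell=0$ modulo $\mathfrak m$.

**Step 1: $\ell_k=\ell_{k'}=0$.** Consider any polynomial in $I,c$ of degree at most $p-1$, such as $Q_l$ or $\Lambda_l$. By (18) and (19), below order $2p^2-p$ it contains only powers $A^{2i+pj+p^2e}$ with $2i+j+e\le p-1$. Thus $2i,j,e$ are the digits of the exponent in base $p$.

The exponent $2p-2$ does not occur, because its last digit $p-2$ is odd.

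The exponent $2p(p-1)$ requires $i=0$, $j=p-2$ and $e=1$. Its coefficient is $\zeta_1^p+\zeta_1^{-p}-\zeta_0^{p^2}-\zeta_0^{-p^2}$ times a Laurent polynomial in $\zeta_0$ with exponents at most $p(p-2)$ in absolute value. This product has no constant term.

On the other hand, consider the last mean in (21). It begins with $A^{2p-2}$ for $l=k$, begins with $A^{2p(p-1)}$ for $l=k'$, and vanishes for all other $l$. The coefficients of these two powers in (23) give first $\lambda_k=0$ and then $\lambda_{k'}=0$.

**Step 2: $\ell_l=\ell_{n-l}$.** Put $\varphi=\sum\ell_le_l^2=\sum\ell_le_{2l}$. By (22), relation (23) becomes

$$\frac1{4n}\sum_j\varphi(j)\,\mathbb E\,r_j^{p-1}+\epsilon\sum_l\lambda_l\,\mathbb E\Lambda_l=0. \tag{24}$$

Work modulo $A^{p^2}$. Then $r=\rho f_0+uf_1$, and the second sum is a combination of $A^2$ and $A^{2p}$.

For odd $i$ the mean $\mathbb E(\rho^{p-1-i}u^i)$ vanishes, since no exponent of $\zeta_0$ is divisible by $p$. For even $i$, by (19), it begins with

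$$\binom{p-1-i}{(p-1-i)/2}\binom{i}{i/2}^2A^{(p-1)(i+1)} .$$

These coefficients are nonzero, and so are the numbers $\binom{p-1}{i}$. The exponents are distinct, smaller than $p^2$, and different from $2$ and $2p$. Therefore (24) implies

$$\sum_j\varphi(j)\,e_k(j)^{p-1}\big(e_k(j)^{2(p-1)}\big)^m=0,\qquad 0\le m\le\frac{p-1}2 .$$

The summand is invariant under $j\mapsto N-j$. By (P2) and Vandermonde's determinant, $\varphi$ vanishes wherever $e_k\ne0$. At most one spring remains, and $\sum_j\varphi(j)=2n\sum\ell_l=0$. Hence $\varphi=0$, which means $\ell_l=\ell_{n-l}$.

If $k$ is even, then $n$ is odd and one of the modes $l,n-l$ is not kept. So $\ell=0$ in that case. From now on $k$ is odd.

**Step 3: the cubic term removes the symmetric relations.** With $\varphi=0$, equation (24) reads $\sum\lambda_l\mathbb E\Lambda_l=0$. The coefficient of $\mathbb EI_{k'}$ vanishes by (16), because $\ell_{k'}=\ell_{n-k'}=0$ and $\sum\ell_l=0$.

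By (20), what remains is a combination of $\mathbb EI_k$ and the $\mathbb E\gamma_s^2$. Their orders $2,2p,2p^2,\dots$ are distinct. Since the $f_s$ exhaust the odd modes,

$$\sum_l\lambda_l\Gamma_l(e_m)=0\qquad\text{for every odd } m. \tag{25}$$

We evaluate (25) from (17). The term with $g_c$ drops out because $\varphi=0$. Put $\mu=m\pi/n$ and $\vartheta_l=l\pi/n$. Elementary trigonometry gives

$$\sum_\pm\frac{\omega_{l\pm m}^2}{\omega_l^2-\omega_{l\pm m}^2}=-2+\frac{2\cos\vartheta_l-2\cos^2\vartheta_l}{\cos\mu-\cos2\vartheta_l}.$$

The part of this expression that is symmetric under $l\mapsto n-l$ is

$$-1+\frac{1+\cos\mu}{\cos2\vartheta_l-\cos\mu}.$$

For $l=n-m$ the term with index $l+m=n$ must be left out, since $e_n=0$. That term equals $-2/(1-\cos\mu)$. So (25) becomes

$$\sin^2\mu\sum_{l=1}^{N}\frac{\ell_l}{\cos2\vartheta_l-\cos\mu}+2\ell_m=0\qquad(m\text{ odd}). \tag{26}$$

Set $\ell_0=0$. By symmetry and $\sum\ell_l=0$, we can write $\ell_l=\sum_{1\le s\le n/2}g_s\cos2s\vartheta_l$. We claim that

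$$\sum_{l=0}^{N}\frac{\cos2s\vartheta_l}{\cos2\vartheta_l-\cos\mu}=n\,\frac{\sin s\mu}{\sin\mu}\qquad(0\le s\le n/2).$$

The product $\prod_l(x-\cos2\vartheta_l)$ is proportional to $T_n(x)-1$, where $T_n$ is the Chebyshev polynomial. Its derivative vanishes at $x=\cos\mu$, which gives the case $s=0$. The case $s=1$ follows at once. The other cases follow from the three-term recurrence for cosines.

Thus (26) is equivalent to

$$\ell_m=-\frac n2\sin\mu\sum_sg_s\sin s\mu\qquad(m\text{ odd}). \tag{27}$$

Consider this linear system first over $\mathbb R$. Parseval's identity gives

$$\sum_{m\text{ odd}}\Big(\sum_sg_s\sin s\mu\Big)^2=\frac12\sum_l\ell_l^2 .$$

Hence (27) implies

$$\sum_l\ell_l^2\ \ge\ \frac{n^2}8\sin^2\frac\pi n\ \sum_l\ell_l^2 .$$

The factor on the right exceeds 1 for $n\ge5$, so $\ell=0$.

The system therefore has a nonzero maximal minor. This minor is an algebraic number independent of $p$, so it is a unit for large $p$. Then $\ell=0$ modulo $\mathfrak m$ as well, contrary to the choice of $\lambda$. This proves Theorem 2 for large admissible $p$.

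### 6.6. The α-model with $N=31$

Let $n=32$ and $p=37$. For the α-model, the size of $p$ was used only in the inequality $p>n$, in (P1), in (P2) and in (27).

The numbers $1,\omega_1,\dots,\omega_{31}$ form an integral basis of $\mathbb Q(\cos\frac\pi{64})$, and 37 is inert in this field. So they are $\mathbb F_{37}$-independent, which gives (P1). The numbers $e_k(j)^2$ have the form $2\pm\omega_l$. Two distinct such numbers cannot be proportional over $\mathbb F_{37}$, which gives (P2).

In (27), compare the coefficients of $\cos s\mu$ for $0\le s<16$. These functions are independent on the 16 values of $\mu$, and $\cos(32-s)\mu=-\cos s\mu$. We find $g_s=0$ for even $s$, $g_1=0$, and

$$8(g_{2s+1}-g_{2s-1})=g_{16-s}-g_s\qquad(1\le s\le7).$$

The equations with $s=1,2,4,6,7$ give $g_5=g_3$, $g_9=g_7$ and $g_{11}=g_{13}=g_{15}=8g_3$. The sum of the equations with $s=3$ and $s=5$ then gives $42g_3=0$. So all $g_s$ vanish modulo 37, and the proof of Theorem 2 is complete. ∎
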